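\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{\bf Stochastic Traffic Waves with Two General Concave Fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a conservation law with two gradient-dependent fluxes, in which $N$-shaped spikes appear at random points. Bressan and Kanale Suresha constructed this process when the lower flux is quadratic, and left the general case open. We construct it for arbitrary uniformly concave $C^2$ fluxes and any continuous positive threshold, and prove that it is ergodic. Under a unimodality condition, their existence and uniqueness theorem extends with no additional shocks. When this condition fails in a nondegenerate way, a centered wave has no Lipschitz continuation. We also find the exact order of the main statistics. On a road of length $L$, with spikes arriving at a fixed rate, the expected total variation grows like $L^{1/3}$ and the expected number of spikes like $L^{2/3}$. The earlier bounds were exponential in $L$.
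\end{abstract}

\section{Introduction}

In the Lighthill--Whitham--Richards theory \cite{LW,R} the density of cars obeys a scalar conservation law. The maximum principle then prevents a uniform flow from breaking up into stop-and-go waves. A model in which such waves do appear was proposed by Bressan and Kanale Suresha \cite{BK}. It uses two fluxes, the lower one being active where the density decreases steeply:
\begin{equation}\label{eq}
u_t+\bigl[\Theta f(u)+(1-\Theta)g(u)\bigr]_x=0,\qquad
\Theta=\begin{cases}1&\text{if } u_x>-\delta(u),\\ 0&\text{if } u_x<-\delta(u).\end{cases}
\end{equation}
Where $u_x=-\delta(u)$, any value $\Theta\in[0,1]$ is allowed. We consider $L$-periodic solutions with constant initial data $u(0,x)=u_0\in\,]0,\alpha[\,$, under the following standing assumption.

\begin{itemize}
\item[\bf (A1)] {\it The fluxes $f,g\in C^2([0,\alpha])$ vanish at $0$ and $\alpha$, and $f'=g'$ at these two points. On $]0,\alpha[$ one has $f>g$ and $f'',g''\le-\beta^*<0$. The threshold $\delta$ is continuous and positive on $[0,\alpha]$.}
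\end{itemize}

Randomness enters through the times $0<t_1<t_2<\cdots$ of a Poisson process of rate $\lambda$, and through independent positions $X_j$, uniform on $[0,L]$.
\begin{itemize}
\item[\bf (I)] Up to time $t_1$ the density equals $u_0$.
\item[\bf (II)] The point $(t_j,X_j)$ is {\it accepted} if $u_x$ exists there, with $u_x>-\delta(u)$ and $0<u<\alpha$. An accepted point emits a spike, that is, a centered rarefaction wave for $g$ bounded by two upward shocks. The other points are ignored.
\end{itemize}

In \cite{BK} the flux $g$ is a quadratic polynomial and $\delta$ is constant. Theorem~2.1 of that paper gives a unique solution with a prescribed piecewise structure, and its Section~8 proves ergodicity. The role of the quadratic assumption is easy to see. In a centered wave of age $t$, the slope at density $p$ is $1/(tg''(p))$. It reaches the threshold at the age
\begin{equation}\label{tau}
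\tau(p)\doteq\frac1{\delta(p)\,|g''(p)|}.
\end{equation}
If $\tau$ is constant, the whole spike changes flux at one instant. Otherwise the two fluxes must coexist inside it. The non-quadratic case is posed as an open problem in \cite[Section~10]{BK}. There it is conjectured that the theory survives if $\delta(u)$ is chosen to make $\tau$ constant, and the construction of solutions in all other cases is left open.

We construct solutions for every $f,g,\delta$ satisfying {\bf (A1)}. Their structure depends on whether $\tau$ is unimodal:
\begin{itemize}
\item[\bf (A2)] {\it For every $t>0$, the set $Y(t)\doteq\{p\in[0,\alpha]\,;\ \tau(p)\ge t\}$ is an interval, a point, or empty.}
\end{itemize}
This includes the case of constant $\tau$. For constant $\delta$ it holds whenever $g''$ is monotone or concave, hence for every cubic $g$.

Section~\ref{s:2} follows a single spike for all times. The new feature is a transition zone where $u_x=-\delta(u)$ and the flux is a tangent line to $g$. Under {\bf (A2)} the spike stays Lipschitz continuous. If {\bf (A2)} fails and $\tau$ is constant on no interval, we show that no Lipschitz continuation exists.

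Section~\ref{s:3} contains the main result, Theorem~\ref{t:main}. Under {\bf (A1)} alone, every sequence of points determines a global weak solution. Under {\bf (A2)} there is a unique solution whose only shocks are those emitted with the spikes. For quadratic $g$ and constant $\delta$, the latter is the solution of \cite{BK}. Section~\ref{s:4} proves that the resulting processes are ergodic.

Section~\ref{s:5} gives estimates which are new also in the quadratic case. For fixed $\lambda$ and large $L$, the stationary solution satisfies
\[
\E[\TV]\asymp \lambda^{2/3}L^{1/3},\qquad \E[N]\asymp\lambda^{1/3}L^{2/3},\qquad
\frac{f(u_0)}{u_0}-\E[V^{avg}]\asymp\Bigl(\frac\lambda L\Bigr)^{2/3}.
\]
Here $\TV$ is the total variation over a period, $N$ is the number of surviving spikes, and $V^{avg}$ is the average velocity of cars. In \cite{BK} the bounds on the total variation and on the number of shocks are at least exponential in $\lambda L$, and the third quantity is only shown to be nonnegative. Section~\ref{s:6} lists what remains open.

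Equations of type \eqref{eq} with threshold $\delta=0$ were introduced in \cite{ABS1,ABS2} and studied further in \cite{BBP,BS}. We work with cumulative car counts, as in the variational theory of traffic \cite{D}. The regeneration argument in Section~\ref{s:4} adapts the idea of \cite[Lemma~6.1]{BK}. The comparison with last passage percolation in Section~\ref{s:5}, and the construction of a stationary solution from the past of the forcing, are modeled on the theory of the Burgers equation with Poisson forcing \cite{B,BCK}.

\section{The evolution of a single spike}\label{s:2}

We use the notion of solution adopted in \cite{BK}.

\begin{definition}\rm
A function $u$ with values in $[0,\alpha]$ is a {\bf weak solution} if $t\mapsto u(t,\cdot)$ is continuous into $L^1_{loc}$ and \eqref{eq} holds in distributions. Here $\Theta$ is a measurable function with values in $[0,1]$, which takes the prescribed values wherever $u_x$ exists.
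\end{definition}

A {\it potential} is a Lipschitz function $U$ such that $u=U_x\in[0,\alpha]$ and $-U_t$ is the flux. Since $\Theta$ can be modified on a null set, \eqref{eq} amounts to the requirement that, almost everywhere,
\begin{equation}\label{HJ}
g(u)\le -U_t\le f(u),\qquad
-U_t=\begin{cases}f(u)&\text{if }u_x>-\delta(u),\\ g(u)&\text{if }u_x<-\delta(u).\end{cases}
\end{equation}

Throughout, $c$ and $C$ are positive constants depending only on $f,g,\delta,u_0$. We set
\[
\tau_*\doteq\min\tau,\quad \tau^*\doteq\max\tau,\quad v_-\doteq f'(\alpha),\quad v_+\doteq f'(0),\quad v\doteq\max|v_\pm|,\quad B\doteq\max|f''|.
\]
For a continuous function $K$ on $[0,\alpha]$ let
\[
K^*(x)\doteq\min_{0\le p\le\alpha}\{px-K(p)\}.
\]
The potentials of the two centered waves are $\Phi^f(t,\cdot)\doteq(tf)^*$ and $\Phi^g(t,\cdot)\doteq(tg)^*$. Outside the {\it cone} $\{tv_-<x<tv_+\}$, both equal $\min\{0,\alpha x\}$. For every $p\in[0,\alpha]$,
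\begin{equation}\label{tan}
-\frac{(x-tf'(p))^2}{2\beta^*t}\ \le\ \Phi^f(t,x)-\bigl(px-tf(p)\bigr)\ \le\ 0 .
\end{equation}
Every potential satisfies the Hopf--Lax inequality
\begin{equation}\label{HL}
U(t,x)\ \ge\ U(s,y)+\Phi^f(t-s,x-y),\qquad s\le t .
\end{equation}
Indeed, since $f$ is concave, the inequality $U_t+f(U_x)\ge0$ is preserved by mollification, and can then be integrated along a segment.

Let $\varphi(\xi)\doteq\Phi^g_x(1,\xi)$. Define $\kappa(\xi)\doteq\tau(\varphi(\xi))$ for $\xi\in[v_-,v_+]$, and $\kappa(\xi)\doteq0$ otherwise. Then $\kappa$ is upper semicontinuous, and $\Phi^g_{xx}=-\delta(\Phi^g_x)\,\kappa(x/t)/t$ almost everywhere. The part of the centered wave which has not yet crossed the threshold is
\[
\Y\doteq\{(t,x)\,;\ 0<t\le\kappa(x/t)\}.
\]
Extend $\delta$ to $\R$ by constants and put $m(u)\doteq\int_0^u dq/\delta(q)$. We call a potential $U$ satisfying \eqref{HJ} a {\it continuation of the centered wave} if
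\begin{itemize}
\item $U=\Phi^g$ and $U_x=\Phi^g_x$ on $\Y$;
\item for a.e.\ $t$, the map $x\mapsto x+m(U_x(t,x))$ is nondecreasing on each interval which avoids $\Y$.
\end{itemize}
The second condition says that, outside $\Y$, there are no downward jumps and the slope does not fall below the threshold.

\begin{theorem}\label{t:spike}
Under {\bf (A1)} there is a smallest continuation $\Psi$ of the centered wave. For some constants $C_0,C_1$ it has the following properties.
\begin{itemize}
\item[(i)] $\Phi^f\le\Psi\le\min\{\Phi^g,\ \Phi^f+C_0\}$, and $\Psi=\Phi^g$ for $t\le\tau_*$.
\item[(ii)] $\Psi_{xx}\ge -C_1/t$ in distributions.
\item[(iii)] If $t>s\ge\tau^*$, then for every $x$ there is $q\in[0,\alpha]$ such that
\[
\Psi(t,x)=\Psi(s,y)+\Phi^f(t-s,x-y),\qquad y=x-(t-s)f'(q).
\]
\end{itemize}
\end{theorem}

Since $-U$ counts the cars that have passed, $\Psi$ is the continuation with the largest throughput.

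\medskip
\pf {\bf 1.} For $s\ge\tau_*$ and $a\in[v_-,v_+]$, let $P_a(s,\cdot)$ be the concave $C^{1,1}$ function which is tangent to $\Phi^g(s,\cdot)$ at $y=sa$ and solves
\begin{equation}\label{P}
P_{yy}=-\delta(P_y)\,\max\{1,\ \kappa(y/s)/s\}.
\end{equation}
Explicitly,
\[
m\bigl(\partial_yP_a(s,s\xi)\bigr)=m(\varphi(\xi))-\int_a^\xi(s-\kappa(\zeta))^+\,d\zeta .
\]
It follows that
\[
e_a(s,\xi)\doteq\Phi^g(s,s\xi)-P_a(s,s\xi)=s\int_a^\xi\bigl[\varphi(\zeta)-\partial_yP_a(s,s\zeta)\bigr]\,d\zeta
\]
is nonnegative, is nondecreasing in $s$, and does not decrease when $a$ moves away from $\xi$. It vanishes if $\kappa\ge s$ between $a$ and $\xi$.

For $q\in[0,\alpha]$ set $K_a(s,q)\doteq\min_y\{qy-P_a(s,y)\}$. Then
\[
K_a(s,q)-sg(q)=\min_\xi\Bigl\{s\bigl[q\xi-g(q)-\Phi^g(1,\xi)\bigr]+e_a(s,\xi)\Bigr\}.
\]
The square bracket is nonnegative and vanishes at $\xi=g'(q)$. Hence
\begin{equation}\label{mono}
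K_a(s,q)-sg(q)\ \text{ is nondecreasing in $s$, and vanishes at $s=\tau_*$.}
\end{equation}

\step2 Consider the compact set $\A\doteq\{(s,a)\,;\ \tau_*\le s\le\kappa(a)\}$. For $(s,a)\in\A$ and $t\ge s$, we let $P_a(s,\cdot)$ evolve with the flux $f$:
\begin{equation}\label{Q}
Q_{s,a}(t,x)\doteq\bigl(K_a(s,\cdot)+(t-s)f\bigr)^*(x)=\max_y\bigl\{P_a(s,y)+\Phi^f(t-s,x-y)\bigr\}.
\end{equation}
Define $\Psi\doteq\Phi^g$ for $t\le\tau_*$, and
\begin{equation}\label{Psi}
\Psi(t,x)\doteq\max\bigl\{Q_{s,a}(t,x)\,;\ (s,a)\in\A,\ s\le t\bigr\}\qquad\text{for }t\ge\tau_* .
\end{equation}
By \eqref{mono} the two definitions agree at $t=\tau_*$.

The choice $s=\tau_*$ gives $\Psi\ge\Phi^f$. With $C_0\doteq\tau^*\max(f-g)$ we have $K_a(s,\cdot)+(t-s)f\ge\max\{tg,\ tf-C_0\}$, which proves (i). The choice $(s,a)=(t,x/t)$ shows that $\Psi=\Phi^g$ on $\Y$.

By \eqref{P},
\[
-\partial_q^2\bigl[K_a(s,\cdot)+(t-s)f\bigr]\ \ge\ \frac{\tau_*}{\tau^*\max\delta}+\beta^*(t-s)\ \ge\ \frac t{C_1}
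\]
for a suitable $C_1\ge1/\beta^*$. Thus $\partial_x^2Q_{s,a}\ge-C_1/t$, and (ii) follows by taking the maximum.

\step3 Let $(s,a)$ be a maximizer at $(t,x)$, with $t>\tau_*$, and write $K\doteq K_a(s,\cdot)+(t-s)f$. For $h>0$, use the same pair at time $t+h$, and the pair $(\min\{s,t-h\},a)$ at time $t-h\ge\tau_*$. By \eqref{mono},
\[
\Psi(t+h,x)\ge(K+hf)^*(x),\qquad \Psi(t-h,x)\ge(K-hg)^*(x).
\]
In particular $\Psi$ is Lipschitz. At a point of differentiability, $p\doteq\Psi_x$ is the unique minimizer in the definition of $K^*(x)$. Letting $h\to0$ we obtain $g(p)\le-\Psi_t\le f(p)$. If $s<t$, then $Q_{s,a}$ touches $\Psi$ from below in a full neighborhood of $(t,x)$, so that $-\Psi_t=f(p)$.

\step4 We now check the threshold conditions in \eqref{HJ}. Fix a point where $\Psi$ is differentiable and $\Psi(t,\cdot)$ is twice differentiable. Almost every point is of this kind. If $p\in\{0,\alpha\}$, then $f(p)=g(p)$ and there is nothing to prove. Otherwise the maximum in \eqref{Q} is attained at $y=x-(t-s)f'(p)$, where $\partial_yP_a(s,y)=p$. Put $\xi\doteq y/s$.

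Assume first that $\Psi_{xx}<-\delta(p)$. If $\kappa(\xi)\le s$, then \eqref{P} and the semicontinuity of $\kappa$ give $-K''(q)\ge1/\delta(p)-o(1)$ as $q\to p$. Since $K^*$ touches $\Psi(t,\cdot)$ from below, this would imply $\Psi_{xx}\ge-\delta(p)$. Hence $\kappa(\xi)>s$.

For $s\le\sigma\le\min\{t,\kappa(\xi)\}$ the pair $(\sigma,\xi)$ competes in \eqref{Psi}, so that
\[
\Psi(t,x)\ \ge\ J(\sigma)\doteq\Phi^g(\sigma,\sigma\xi)+\Phi^f(t-\sigma,x-\sigma\xi).
\]
On the other hand $J(s)\ge P_a(s,y)+\Phi^f(t-s,x-y)=\Psi(t,x)$. Therefore $P_a(s,\cdot)$ touches $\Phi^g(s,\cdot)$ at $y$, and $\xi=g'(p)$. If $s<t$, we get $J'(s)=f(p)-g(p)>0$, a contradiction. So $s=t$ and $(t,x)\in\Y$. There $\Psi$ touches $\Phi^g$, and hence $-\Psi_t=g(p)$.

Next assume that $\Psi_{xx}>-\delta(p)$. If $s<t$, Step~3 gives $-\Psi_t=f(p)$. We claim that, for fixed $t$, the case $s=t$ occurs only on a null set of $x$. In this case $\Psi(t,x)=P_a(t,x)$, and no other admissible $a$ gives a larger value. If $x$ lies in the closed set $\{\kappa(x/t)\ge t\}$, then $\Psi(t,x)=\Phi^g(t,x)$. If not, the monotonicity of $e_a$ in $a$ gives $\Psi(t,x)=P_{a'}(t,x)$, where $ta'$ is an endpoint of the complementary interval containing $x$.

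These are countably many $C^{1,1}$ functions $w$, and each satisfies $w_{xx}\le-\delta(w_x)$ a.e.\ on the set where it is used. The first and second derivatives of $\Psi(t,\cdot)$ and $w$ agree a.e.\ on the set where the two functions agree. This proves the claim, and with it \eqref{HJ}.

\step5 Let $t>s\ge\tau^*$. Take a function $Q$ attaining the maximum in \eqref{Psi} at $(t,x)$, and follow its characteristic back to a point $(s,y)$. By \eqref{HL},
\[
\Psi(t,x)=Q(s,y)+\Phi^f(t-s,x-y)\le\Psi(s,y)+\Phi^f(t-s,x-y)\le\Psi(t,x).
\]
This proves (iii).

\step6 On $\Y$ the semiconvex function $\Psi(t,\cdot)$ touches $\Phi^g(t,\cdot)$ from below, so their derivatives agree. By Step~4, $\Psi_{xx}\ge-\delta(\Psi_x)$ a.e.\ outside $\Y$. Together with (ii), this shows that $\Psi$ is a continuation.

Let $U$ be any other continuation. For $t\le\tau_*$ it equals $\Phi^g$ on the cone, and $U\ge\Phi^f=\Phi^g$ elsewhere by \eqref{HL}. For a.e.\ $s>\tau_*$, consider an interval complementary to the section of $\Y$, with an endpoint $sa'$. On this interval $y+m(U_y)$ is nondecreasing, while $y+m(\partial_yP_{a'})$ is constant. The two functions are tangent at $sa'$, so $U\ge P_{a'}$ there. By the monotonicity of $e_a$ in $a$, and by continuity in $s$, we obtain $U(s,\cdot)\ge P_a(s,\cdot)$ for all $(s,a)\in\A$. Now \eqref{HL} and \eqref{Q} give $U\ge\Psi$.
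\qed

In the unimodal case $\Psi$ has an explicit form. With the convention $\min\emptyset=+\infty$, define
\begin{equation}\label{FH}
G(t,p)\doteq\min_{q\in Y(t)}\bigl\{g(q)+g'(q)(p-q)\bigr\},\qquad F\doteq\min\{f,G\},\qquad H(t,p)\doteq\int_0^tF(\sigma,p)\,d\sigma .
\end{equation}
Thus $F(t,\cdot)$ equals $g$ on $Y(t)$, then follows the tangent lines to $g$ at the ends of $Y(t)$, and finally equals $f$. It is concave in $p$ and nondecreasing in $t$.

\begin{proposition}\label{p:H}
Under {\bf (A1)--(A2)} one has $\Psi(t,\cdot)=H(t,\cdot)^*$, and $H(t,\cdot)$ is $C^1$ and uniformly concave. For $t>0$ the density $\Psi_x$ is locally Lipschitz, and it decreases strictly from $\alpha$ to $0$ across the cone. Moreover,
\begin{equation}\label{mush}
F(t,p)<f(p)\quad\Longrightarrow\quad -H_{pp}(t,p)=\min\{t,\tau(p)\}\,|g''(p)|\le1/\delta(p).
\end{equation}
\end{proposition}

\pf {\bf 1.} Fix $p\in\,]0,\alpha[\,$. The function $F(\sigma,\cdot)$ is differentiable at $p$ unless $G(\sigma,p)=f(p)$. For $\sigma\le\tau(p)$ we have $G(\sigma,p)=g(p)<f(p)$. For $\tau(p)<\sigma\le\tau^*$, the end of $Y(\sigma)$ nearest to $p$ is a point where $\tau=\sigma$, so $G(\sigma,p)$ is strictly increasing in $\sigma$. Hence at most one $\sigma$ is exceptional, and the concave function $H(t,\cdot)$ is $C^1$.

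It is uniformly concave because $F=g$ for $\sigma\le\tau_*$. Since $tg\le H\le tf$, its derivative runs from $tv_+$ to $tv_-$. Finally $H_p$ is Lipschitz in $t$. This gives the stated properties of the derivative of $H(t,\cdot)^*$.

\step2 For $s\le\tau^*$ the function $\int_0^sG(\sigma,\cdot)\,d\sigma$ is $C^1$, equals $sg$ on $Y(s)$, and has second derivative $\min\{s,\tau\}\,g''$. This proves \eqref{mush}. By {\bf (A2)} and \eqref{P}, the same description applies to $K_a(s,\cdot)$ for every $(s,a)\in\A$, so the two functions coincide. As $G$ is nondecreasing in time, for $t\ge\tau_*$ we get
\[
H(t,p)=\min_{\tau_*\le s\le\min\{t,\tau^*\}}\bigl\{K_a(s,p)+(t-s)f(p)\bigr\}.
\]
Hence $\Psi(t,\cdot)\le H(t,\cdot)^*$. If $x=H_p(t,p)$ lies in the cone, choose $s$ attaining the minimum at $p$. The corresponding function touches $H(t,\cdot)$ from above at $p$, so its derivative there is $x$. Therefore $Q_{s,a}(t,x)=H(t,\cdot)^*(x)$. Outside the cone, and for $t\le\tau_*$, both sides equal $\Phi^g$.
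\qed

Suppose now that $\tau$ is constant on no interval. Then {\bf (A2)} fails exactly when $\tau$ has an interior local minimum. The next result shows that in this case the loss of regularity is not an artifact of our construction.

\begin{proposition}\label{p:no}
Assume that $\tau$ is constant on no interval and has a local minimum at $\bar p\in\,]0,\alpha[\,$. Set $\bar t\doteq\tau(\bar p)$ and $\bar x\doteq\bar t\,g'(\bar p)$. Then, for every $\ve>0$, there is no Lipschitz weak solution on $[\bar t,\bar t+\ve]\times[\bar x-\ve,\bar x+\ve]$ which equals $\Phi^g_x$ at time $\bar t$.
\end{proposition}

\pf {\bf 1.} Let $u$ be such a solution, and put $z\doteq x+m(u)$. After reducing $\ve$, the values of $u$ lie in a compact subset of $]0,\alpha[\,$, and $z(\bar t,\cdot)$ is strictly decreasing. The $x$-derivative of the flux is $-u_t$, which is bounded. So for a.e.\ $t$ we may assume that $\Theta(t,\cdot)$ is Lipschitz, with a constant $M$ independent of $t$.

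On each component of $\{\Theta(t,\cdot)>0\}$ the function $z(t,\cdot)$ is nondecreasing. By uniform continuity, for $t$ close to $\bar t$ all these components are shorter than $\min\{1/M,\ve/2\}$. Suppose that one of them, $I$, meets $[\bar x-\ve/2,\bar x+\ve/2]$. Then $\Theta=0$ at both ends of $I$ and $0<\Theta<1$ inside. Hence $z(t,\cdot)$ is constant on $I$.

\step2 The Lipschitz map $t\mapsto z(t,x_1)-z(t,x_2)$ has zero derivative a.e.\ on the set where it vanishes. By Fubini's theorem, for a.e.\ $t$ the derivative $z_t$ is constant on every interval where $z(t,\cdot)$ is constant. On $I$ this gives $u_t=k\,\delta(u)=-ku_x$ for some constant $k$, so the flux is an affine function of $u$. It agrees with the strictly concave function $g$ at both ends of $I$, and therefore lies below $g$ inside. This contradicts $\Theta>0$.

Thus $\Theta=0$ a.e.\ near $(\bar t,\bar x)$, and by the method of characteristics $u=\Phi^g_x$ there. But for $t>\bar t$ this wave satisfies $u_x>-\delta(u)$ near the ray $x=tg'(\bar p)$, which forces $\Theta=1$.
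\qed

\section{A stochastic process with random spikes}\label{s:3}

Solutions will be assembled from {\it sheets}. The first sheet is the plane $U_0(t,x)\doteq u_0x-tf(u_0)$, regarded as having infinite age. An accepted point $(t_j,X_j)$ creates the sheet
\[
U_j(t,x)\doteq h_j+\Psi(t-t_j,\,x-X_j),\qquad h_j\doteq U(t_j,X_j),\qquad t>t_j,
\]
together with its translates $U_j(t,x-kL)+ku_0L$, $k\in\mathbb Z$. Its age is $t-t_j$, and its cone has vertex $(t_j,X_j)$. We consider two ways of joining the sheets. Both are recursive in $j$, and in both $U=U_0$ up to time $t_1$.

\begin{definition}\rm
The {\bf envelope solution} is the pointwise maximum of all existing sheets. A sheet is {\it visible} where it attains this maximum.
\end{definition}

\begin{definition}\rm
A {\bf tracked solution} is a continuous function $U$, with $U(t,x+L)=U(t,x)+u_0L$, which has the following structure.
\begin{itemize}
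\item At each time, finitely many {\it fronts} per period divide the line into {\it pieces}. On each piece $U$ equals one sheet, which is {\it visible} on the closure of the piece. The density $U_x$ jumps upward across each front.
\item Fronts move continuously, and each piece keeps its sheet. A piece is discarded when its length becomes zero.
\item New fronts appear only at accepted points and their translates. Each of these creates two fronts, enclosing a piece which carries the new sheet.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:main}
Assume {\bf (A1)}, and let $0<t_1<t_2<\cdots\to\infty$ and $X_j\in[0,L]$ be arbitrary.
\begin{itemize}
\item[(i)] The envelope solution is defined for all $t\ge0$. Its density is an $L$-periodic weak solution of \eqref{eq}, of bounded variation in $x$, with only upward jumps. For random points, with probability one every accepted point emits a spike as in {\bf (II)}.
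\item[(ii)] If {\bf (A2)} holds, there is a unique tracked solution, defined for all $t\ge0$. Its density is a weak solution with values in $]0,\alpha[\,$, which is Lipschitz and nonincreasing in $x$ between the fronts. Every accepted point emits a spike as in {\bf (II)}. For quadratic $g$ and constant $\delta$, this is the solution constructed in \cite[Theorem~2.1]{BK}.
\end{itemize}
\end{theorem}

The proof uses two lemmas. The first applies to both kinds of solution, on any time interval where they are defined.

\begin{lemma}\label{l:basic}
The function $U$ is Lipschitz, and $u=U_x$ is a weak solution. Moreover:
\begin{itemize}
\item[(i)] $U>U_j$ outside the open cone of $U_j$.
\item[(ii)] The singular part of $D_xu(t,\cdot)$ is nonnegative, and $u_x\ge-C_1/(t-t_j)$ a.e.\ on the set where $U_j$ is visible.
\end{itemize}
\end{lemma}

\pf Since $0<u_0<\alpha$, the translates of a sheet tend to $-\infty$ as $|k|\to\infty$, locally uniformly. Also, $h_j+\min\{0,\alpha(x-X_j)\}\le U(t_j,x)$, so the envelope is continuous at time $t_j$. In both cases, therefore, $U$ is locally a continuous selection among finitely many sheets, and so it is Lipschitz.

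Where $U$ coincides with a sheet, the derivatives $U_t$, $u$ and $u_x$ agree a.e.\ with those of the sheet. Theorem~\ref{t:spike} then gives \eqref{HJ} and (ii).

If $(t,x)$ is outside the open cone of $U_j$, then $U_j(t,x)=h_j+\Phi^f(t-t_j,x-X_j)$, and $\Phi^f_x\in\{0,\alpha\}$ at this point. Since $0<u(t_j,X_j)<\alpha$, the map $y\mapsto U(t_j,y)+\Phi^f(t-t_j,x-y)$ has nonzero derivative at $y=X_j$. Now \eqref{HL} gives (i).

Assign each point to one sheet visible there, in a periodic way, and let $w_j$ be the measure of the set assigned to $U_j$. By (i), (ii) and periodicity,
\begin{equation}\label{TV}
\TV\{u(t,\cdot)\}=2\int_0^L(u_x)^-\,dx\ \le\ 2C_1\sum_j\frac{w_j}{t-t_j},\qquad w_j\le2v(t-t_j).
\end{equation}
The total variation is thus locally bounded in time. As $U$ is continuous, $u$ is continuous into $L^1_{loc}$.
\qed

The second lemma shows that the strength of a front cannot decay to zero.

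\begin{lemma}\label{l:cross}
Assume {\bf (A2)}. Suppose that at time $s$ two sheets take the same value at some point, with different slopes. Then at no time $t\ge s$ can they be tangent with a common slope $p\in\,]0,\alpha[\,$.
\end{lemma}

\pf By Proposition~\ref{p:H}, $U_j(t,\cdot)=H_j(t,\cdot)^*$ with $H_j(t,p)\doteq H(t-t_j,p)+pX_j-h_j$. Translates are described in the same way. If the two sheets are $U_i$ and $U_j$, with $t_i\le t_j$, then
\begin{equation}\label{D}
D(t,p)\doteq H_i(t,p)-H_j(t,p)=\int_{t-t_j}^{t-t_i}F(\sigma,p)\,d\sigma+p(X_i-X_j)-h_i+h_j
\end{equation}
is concave in $p$ and nondecreasing in $t$. At time $s$ we have $U_j>U_i$ somewhere, so $\max D(s,\cdot)>0$. Hence $\max D(t,\cdot)>0$ for all $t\ge s$. A tangency with slope $p$ would give $D(t,p)=D_p(t,p)=0$, and so $\max D(t,\cdot)=0$.

If the older sheet is $U_0$, use instead $\max_x(U_j-U_0)=tf(u_0)-H_j(t,u_0)$. This is nondecreasing in $t$ and positive at time $s$. At a tangency it would vanish, because $U_j(t,\cdot)$ is concave.
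\qed

\noindent{\bf Proof of Theorem~\ref{t:main}.} {\bf 1.} Let $(t_j,X_j)$ be accepted, and put $\omega\doteq u(t_j,X_j)$. Let $V$ be the envelope of the older sheets in case (i), and the sheet of the piece containing $X_j$ in case (ii).

For small $\sigma=t-t_j>0$, the function $U_j-V$ is strictly concave in $x$ on the cone of $U_j$. Indeed $\partial_x^2U_j\le-c/\sigma$ there, while $V_{xx}$ is bounded below. Outside the open cone $U_j-V$ is negative, as in Lemma~\ref{l:basic}(i). Hence, if it is positive somewhere, it has exactly two zeros. In that case $\max\{V,U_j\}$ contains a centered wave bounded by two upward jumps.

\step2 If $V$ is differentiable at $(t_j,X_j)$ with $V_t=-f(\omega)$, then along the ray $x=X_j+\sigma g'(\omega)$ we have
\[
U_j-V=\sigma\bigl(f(\omega)-g(\omega)\bigr)+o(\sigma)>0 .
\]
For the envelope solution, $V$ depends only on the earlier points. By \eqref{HJ}, it has the above property at a.e.\ point where $V_{xx}>-\delta(V_x)$. Together with Lemma~\ref{l:basic}, this proves (i).

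\step3 Now assume {\bf (A2)}. If $V=U_0$, the previous computation applies. If $V=U_i$, the condition $u_x>-\delta(\omega)$ and \eqref{mush} imply $F(t_j-t_i,\omega)>g(\omega)$. In \eqref{D} we have $D(t_j,\omega)=0$. For $0<t-t_j\le\tau_*$ it follows that
\[
D(t,\omega)=\int_{t_j}^t\bigl[F(s-t_i,\omega)-g(\omega)\bigr]\,ds>0 .
\]
Thus $\max_x(U_j-\omega x)>\max_x(U_i-\omega x)$, and $U_j>U_i$ somewhere. By Step~1, the two new fronts exist and are uniquely determined for a short time.

\step4 A front with a sheet $V$ on its left and $V'$ on its right must lie in the zero set of $V'-V$. This function is Lipschitz, and its $x$-derivative is continuous and positive at the front. By the implicit function theorem, the front continues in a unique way as a locally Lipschitz curve.

Suppose that all fronts exist and are distinct for $t<\bar t$ close to $\bar t$. Then $U$ extends continuously to time $\bar t$. At a limit point $(\bar t,y)$ of a front we have $U=V=V'$. By Lemma~\ref{l:basic}(i) and Proposition~\ref{p:H}, both slopes lie in $]0,\alpha[\,$. By Lemma~\ref{l:cross} the jump is still positive. So the implicit function theorem applies at $(\bar t,y)$, and the front reaches time $\bar t$ and can be continued beyond it.

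The construction can therefore be interrupted only by an accepted point or by a meeting of fronts. In the latter case we discard the pieces of zero length. The jump across the resulting front is a sum of positive jumps, so we can restart.

Each meeting lowers the number of fronts, and each accepted point raises it by two. Hence only finitely many restarts occur in bounded time, and the solution is global. Every step was forced, which gives uniqueness. The regularity and the range of $u$ follow from Lemma~\ref{l:basic} and Proposition~\ref{p:H}.

\step5 If $\tau$ is constant, then $F=g$ up to age $\tau$ and $F=f$ afterwards. The fronts obey the Rankine--Hugoniot condition and merge when they meet. For quadratic $g$ and constant $\delta$, this is the construction of \cite{BK}.
\qed

In the rest of the paper, $U$ is either the envelope solution or, under {\bf (A2)}, the tracked solution. All results hold for both. We shall need two more properties.

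\begin{lemma}\label{l:trace}
Let a sheet $V$ be visible at $(t,x)$, and have age at least $\tau^*$ at a time $s<t$. Then there is $q\in[0,\alpha]$ such that $V$ is visible at $(s,y)$, where $y=x-(t-s)f'(q)$, and
\begin{equation}\label{trace}
U(t,x)=U(s,y)+\Phi^f(t-s,x-y).
\end{equation}
If $u(t,\cdot)$ is continuous at $x$, then $q=u(t,x)$.
\end{lemma}

\pf By Theorem~\ref{t:spike}(iii), the identity \eqref{trace} holds with $V$ in place of $U$. For the envelope solution, $U\ge V$ and \eqref{HL} then force $U(s,y)=V(s,y)$.

For the tracked solution, the flux of $V$ after time $s$ is $f$, and the flux on the other side of any front is at most $f$. By the Rankine--Hugoniot condition and concavity, the right end of a piece carrying $V$ moves with speed at most $f'(V_x)$, and its left end with speed at least $f'(V_x)$. Since $f'(V_x)$ is Lipschitz in $x$, a backward characteristic cannot leave the pieces carrying $V$.

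Finally, by \eqref{HL} the function $U(s,y)+\Phi^f(t-s,\cdot-y)$ touches $U(t,\cdot)$ from below at $x$. This gives the last assertion.
\qed

\begin{lemma}\label{l:gain}
Let $0<s\le\tau_*$ and $0<2v\eta<f(p)-g(p)$. Let $(t_j,X_j)$ be an accepted point such that $|u(t_j,y)-p|\le\eta$ for $|y-X_j|\le2vs$. Assume that, in the cone of $U_j$ and up to time $t_j+s$, every other visible sheet had age at least $\tau^*$ at time $t_j$. Then the plane $\Lambda(t,x)\doteq h_j+p(x-X_j)-(t-t_j)f(p)$ satisfies
\[
(U-\Lambda)\bigl(t_j+s,\ X_j+sg'(p)\bigr)\ \ge\ s\bigl(f(p)-g(p)\bigr).
\]
\end{lemma}

\pf On the ray $(t_j+\sigma,X_j+\sigma g'(p))$, $0<\sigma\le s$, we have $U_j=\Lambda+\sigma(f(p)-g(p))$. If another sheet is visible at a point of this ray, \eqref{trace} holds with some $|y-X_j|\le2v\sigma$ at time $t_j$. By \eqref{tan}, $U\le\Lambda+2v\eta\sigma<U_j$ at that point. For small $\sigma$ we have $U\ge U_j$ by construction. By continuity, $U=U_j$ along the whole ray.
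\qed

\section{Ergodicity}\label{s:4}

The {\it configuration} $Z(t)$ records the relevant sheets through their ages, positions and heights, the heights being taken up to a common additive constant. For the tracked solution it consists of the pieces and their sheets. For the envelope solution it consists of the sheets which are visible or younger than $\tau^*$. By Lemma~\ref{l:trace}, the other sheets never become visible again.

A configuration is described by finitely many real numbers. It determines $u(t,\cdot)$ and, together with the later Poisson points, the future evolution. Thus $Z(t)$ is a Markov process on the set of configurations reachable from the constant state.

\begin{lemma}\label{l:regen}
There is $T>0$ with the following property. If $t_j$ is the only Poisson time in $[t_j-T,t_j+T]$, then almost surely $Z(t_j+T)$ consists only of $U_j$ and its translates, and is determined by $X_j$.
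\end{lemma}

\pf Let $W\doteq U-U_0$, which is periodic in $x$, and take $T\ge\tau^*$. At time $t_j$ all sheets have age at least $T$. By Lemma~\ref{l:basic}(ii) and periodicity,
\[
D_xu(t_j,\cdot)\ge-\frac{C_1}T,\qquad |u(t_j,\cdot)-u_0|\le\frac{C_1L}T,\qquad \operatorname{osc}W(t_j,\cdot)\le\frac{C_1L^2}T .
\]
For $T$ large, $(t_j,X_j)$ is almost surely accepted. Put $s\doteq\min\{\tau_*,L/(3v)\}$, so that the cones of the translates of $U_j$ are disjoint up to age $s$. Lemma~\ref{l:gain}, with $p=u_0$, gives
\[
\max W(t_j+s,\cdot)\ge W(t_j,X_j)+c_0,\qquad c_0\doteq s\bigl(f(u_0)-g(u_0)\bigr).
\]
By \eqref{HL}, \eqref{tan} and periodicity, for every $x$ we have
\[
W(t_j+T,x)\ \ge\ W(t_j,X_j)+c_0-\frac{L^2}{2\beta^*(T-s)} .
\]
If an older sheet were visible at $(t_j+T,x)$, then \eqref{trace} and \eqref{tan} would give
\[
W(t_j+T,x)\le\max W(t_j,\cdot)\le W(t_j,X_j)+C_1L^2/T.
\]
For $T$ large these two bounds are incompatible.

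This settles the case of the envelope solution. In the tracked solution, each translate of $U_j$ now has one piece. The difference of two consecutive translates is monotone in $x$, strictly so inside their cones. Hence the front between them is uniquely determined.
\qed

\begin{theorem}\label{t:erg}
The process $Z(t)$ has a unique stationary distribution $\mu_*$, and the stationary process is ergodic. For every initial configuration, in the total variation distance,
\[
\mathrm{dist}\bigl(\mathrm{Law}\,Z(t),\ \mu_*\bigr)\ \le\ \bigl(1-\lambda Te^{-3\lambda T}\bigr)^{\lfloor t/(3T)\rfloor}.
\]
\end{theorem}

\pf Extend the Poisson process to negative times. Almost surely, times $t_j$ as in Lemma~\ref{l:regen} occur arbitrarily far in the past. From each time $t_j+T$, start a solution with the configuration given by the lemma. By the same lemma, any two of these solutions agree from the later starting time on.

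They define a process $Z_*(t)$, $t\in\R$, which depends only on the points preceding $t$ and commutes with time shifts. Being a factor of a Poisson process, it is stationary and ergodic. Let $\mu_*$ be the law of $Z_*(0)$.

Now drive an arbitrary initial configuration with the same points, and divide $[0,t]$ into blocks of length $3T$. With probability $\lambda Te^{-3\lambda T}$, independently, a block contains exactly one Poisson time, located in its middle third. After the first such block $Z=Z_*$. This proves the estimate, which implies the uniqueness of $\mu_*$.
\qed

\section{Bounds on the total variation, the shocks and the velocity}\label{s:5}

We begin with a bound valid for all times and all values of the parameters.

\begin{proposition}\label{p:TV}
For every $t\ge0$ one has $\E\bigl[\TV\{u(t,\cdot)\}\bigr]\le C\sqrt{\lambda L}$.
\end{proposition}

\pf In \eqref{TV}, each sheet of age at most $A$ contributes at most $4C_1v$. The older sheets together contribute at most $2C_1L/A$. Take expectations and choose $A=\sqrt{L/\lambda}$.
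\qed

Now consider the stationary solution at time $0$, and write $A_j\doteq-t_j$. Assign each continuity point of $u(0,\cdot)$ to the oldest sheet visible there, choosing the leftmost among its visible translates. Let $\Omega_j\subset\R$ be the set assigned to $U_j$ and let $w_j$ be its measure, so that $\sum_jw_j=L$. The number of surviving spikes is $N\doteq\#\{j\,;\ w_j>0\}$.

\begin{remark}\rm
For the tracked solution, the number of shocks per period lies between $N$ and $2N$. Indeed, every piece lying between two pieces of the same sheet is strictly younger. So each sheet has at most two fronts with sheets which are not younger, and every front is of this kind for one of its two sheets.
\end{remark}

The average velocity of cars is $V^{avg}\doteq-(u_0L)^{-1}\int_0^LU_t\,dx$. Its expectation is understood as an average over a unit time interval.

\begin{theorem}\label{t:sharp}
There are constants $c,C,\ell_0$, depending only on $f,g,\delta,u_0$, such that for $L^{-2}\le\lambda\le\ell_0^{-3}L$ the stationary solution satisfies
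\begin{align}
c\,\lambda^{2/3}L^{1/3}\ &\le\ \E[\TV]\ \le\ C\,\lambda^{2/3}L^{1/3},\label{b1}\\
c\,(\lambda/L)^{2/3}\ &\le\ \frac{f(u_0)}{u_0}-\E[V^{avg}]\ \le\ C\,(\lambda/L)^{2/3},\label{b2}\\
c\,\lambda^{1/3}L^{2/3}\ &\le\ \E[N]\ \le\ C\,\lambda^{1/3}L^{2/3}\bigl(1+\lambda^{4/3}L^{-1/3}\bigr).\label{b3}
\end{align}
\end{theorem}

We shall use the Mecke formula \cite[Chapter~4]{LP}. For a Poisson process $\Pi$ with intensity measure $\nu$ and a measurable $\phi\ge0$, it states that
\[
\E\sum_{z\in\Pi}\phi(z,\Pi)=\int\E\,\phi(z,\Pi\cup\{z\})\,d\nu(z).
\]
The analogous formula holds for sums over $n$-tuples of distinct points. A sum over $j$ thus becomes an integral $\lambda\int_0^\infty dA$ over the age. Under this integral, the profile $u(t_j,\cdot)$ has the stationary law and is independent of $X_j$ and of the later points.

\medskip
\pf Set $\ell\doteq(L/\lambda)^{1/3}$. Then $\ell_0\le\ell\le L$, and the Poisson points have space-time density $\ell^{-3}$. The proof shows that a typical spike has width $\ell$ and age $\ell^2$.

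\step1 Let $\gamma\doteq f(u_0)-u_0\,\E[V^{avg}]$. Since the flux is at most $f(u)$ and $u$ has mean $u_0$,
\begin{equation}\label{gam}
\gamma\ \ge\ \frac{\beta^*}2\,\E\Bigl[\frac1L\int_0^L(u-u_0)^2\,dx\Bigr].
\end{equation}
To bound $\gamma$ from above, consider the solution with constant initial data and put $W\doteq U-U_0$. Suppose that $U_j$ is visible at $(t,x)$, and let $s=t-t_j$, $z=x-X_j-sf'(u_0)$. Theorem~\ref{t:spike}(i), and the bound $\Phi^f_{xx}\le-1/(Bs)$ in the cone, give
\[
W(t,x)\ \le\ W(t_j,X_j)+C_0-\frac{z^2}{2Bs}.
\]
At $(t_j,X_j)$ an older sheet is visible, so we can iterate until $U_0$ is reached. Hence
\[
W(t,x)\le\sum_{k=1}^n\Bigl(C_0-\frac{z_k^2}{2Bs_k}\Bigr)
\]
along some chain of $n\ge0$ Poisson points, with $\sum_k s_k\le t$. Summing over all chains, for any $\theta>0$ we obtain
\[
\E\,e^{W(t,x)}\le e^{\theta t}\sum_{n\ge0}\Bigl(\frac{e^{C_0}}{\ell^3}\int_0^\infty\!\!\int_\R e^{-\theta s-z^2/(2Bs)}\,dz\,ds\Bigr)^n
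=e^{\theta t}\sum_{n\ge0}\bigl(C\ell^{-3}\theta^{-3/2}\bigr)^n .
\]
Choosing $\theta$ to be a large multiple of $\ell^{-2}$, Jensen's inequality gives $\E\,W(t,x)\le\log2+C\ell^{-2}t$.

This solution eventually coincides with the stationary one, and the flux is bounded. Therefore
\begin{equation}\label{gup}
\gamma=\lim_{t\to\infty}\frac1{tL}\int_0^L\E\,W(t,x)\,dx\ \le\ C\ell^{-2}.
\end{equation}
This is the upper bound in \eqref{b2}.

\step2 Next we locate the sets $\Omega_j$. For $r>0$ let
\[
d_j(r)\doteq\max_\pm\ \Bigl|\frac1r\int_{X_j}^{X_j\pm r}\bigl(u(t_j,y)-u_0\bigr)\,dy\Bigr| .
\]
Then $d_j(L)=0$. By \eqref{gam}--\eqref{gup}, $\E\,d_j(r)^2\le C\ell^{-2}$ under the Mecke integral.

Given $x\in\Omega_j$, define $p$ by $x-X_j=A_jf'(p)$. We have $U(0,x)\le h_j+C_0+\Phi^f(A_j,x-X_j)$. Compare this with \eqref{HL} at the points $(t_j,X_j\pm r)$. Using \eqref{tan}, we find
\[
U(t_j,X_j\pm r)-h_j\mp pr\le C_0+\frac{r^2}{2\beta^*A_j}.
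\]
Consequently
\begin{equation}\label{loc}
|p-u_0|\ \le\ \frac{C_0}r+\frac r{2\beta^*A_j}+d_j(r).
\end{equation}
In particular, the choice $r=\sqrt{A_j}$ gives
\begin{equation}\label{wj}
w_j\ \le\ C\sqrt{A_j}+CA_j\,d_j\bigl(\sqrt{A_j}\bigr).
\end{equation}
Insert \eqref{wj} in \eqref{TV} for the ages $A_j\le\ell^2$. This yields the upper bound in \eqref{b1}:
\[
\E[\TV]\ \le\ \frac{2C_1L}{\ell^2}+C\lambda\int_0^{\ell^2}\bigl(A^{-1/2}+\ell^{-1}\bigr)\,dA\ \le\ CL\ell^{-2}.
\]

We also record that
\begin{equation}\label{ray}
\bigl|x-X_j-A_jf'(u(0,x))\bigr|\le2v\tau^*\qquad\text{for all }x\in\Omega_j .
\end{equation}
For $A_j\le\tau^*$ this is immediate from the cone property. For $A_j>\tau^*$, apply Lemma~\ref{l:trace} with $s=t_j+\tau^*$ and note that $|y-X_j|\le v\tau^*$.

\step3 We show that the potential cannot be nearly flat around an isolated Poisson point. Set
\[
\eta_0\doteq\tfrac12\min\{u_0,\alpha-u_0\},\qquad T_0\doteq\max\{\tau^*,\ 2C_1/\min\delta\},\qquad R\doteq v(T_0+3\tau_*)+1 .
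\]
Call $(t_k,X_k)$ {\it isolated} if the box $[t_k-T_0,t_k+\tau_*]\times[X_k-R,X_k+R]$ contains no other point of the periodically extended process. In that case, on the rectangle
\[
\mathcal R_k\doteq[t_k,t_k+\tau_*]\times\{|x-X_k|\le2v\tau_*+1\},
\]
every visible sheet other than $U_k$ was born before $t_k-T_0$.

We claim that, for a small constant $\ve_1>0$, almost surely no isolated point satisfies
\begin{equation}\label{flat}
\bigl|U(t,x)-(h+qx-tf(q))\bigr|\le\ve_1\ \text{ on }\mathcal R_k,\qquad\text{with }h\in\R,\ |q-u_0|\le\eta_0 .
\end{equation}
Indeed, on the base of $\mathcal R_k$ we have $D_xu\ge-\frac12\min\delta$. So \eqref{flat} implies $|u(t_k,y)-q|\le C\sqrt{\ve_1}$ for $|y-X_k|\le2v\tau_*$. The point is then almost surely accepted, and Lemma~\ref{l:gain} gives $\tau_*(f(q)-g(q))\le2\ve_1$. This is false for small $\ve_1$.

\step4 We deduce that old spikes are rare. Call $x$ {\it regular} if $|u(0,x)-u_0|\le\eta_0$. Divide $\R$ into cells of length $\ve\ell$, where $\ve\le1/4$ is a small constant. Let $n_j$ be the number of cells containing a regular point of $\Omega_j$.

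Fix $j$ with $A\doteq A_j\ge\ell^2$, and a cell $I$ meeting the cone of $U_j$. Let $\chi$ be the segment from $(t_j,X_j)$ to the midpoint of $I$ at time $0$. Consider the tube
\[
\{(t,z)\,;\ -2A/3\le t\le-A/3,\ |z-\chi(t)|\le\ve\ell\}.
\]
Suppose that $I$ contains a regular point $x\in\Omega_j$, and put $q=u(0,x)$. Lemma~\ref{l:trace} provides a characteristic $\xi(t)$ from $(t_j+\tau^*,y)$ to $(0,x)$. It stays within $\ve\ell+2v\tau^*$ of $\chi$. Let
\[
\Lambda(t,z)\doteq U(0,x)+q(z-x)-tf(q).
\]
Apply \eqref{HL} from $(t_j+\tau^*,y)$ to $(t,z)$, and from $(t,z)$ to $(0,x)$. By \eqref{trace} and \eqref{tan}, on the tube we get
\[
|U-\Lambda|\ \le\ C\,\frac{(z-\xi(t))^2}A\ \le\ C(\ve^2+\ell^{-2}).
\]
We fix $\ve$, and then take $\ell_0$ large, so that this is at most $\ve_1$. By Step~3, the tube cannot contain the box of an isolated point.

For $\ell_0$ large, the tube contains at least $c\ell A$ rectangles which are disjoint modulo $L$, each exceeding such a box by one unit in both directions. Each of them, independently, contains the box of an isolated point with probability at least $c\ell^{-3}$. So the probability that none does is at most $e^{-cA/\ell^2}$. These events depend only on the points after time $t_j$.

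By \eqref{loc} with $r=\ell$, the set $\Omega_j$ lies in an interval determined by $X_j$ and $u(t_j,\cdot)$. This interval meets at most $2+CA\ell^{-1}(\ell^{-1}+d_j(\ell))$ cells, a number with expectation at most $CA/\ell^2$. Hence, for all $M\ge1$,
\begin{equation}\label{old}
\E\sum_{A_j\ge M\ell^2}n_j\ \le\ C\lambda\int_{M\ell^2}^\infty\frac A{\ell^2}\,e^{-cA/\ell^2}\,dA\ \le\ C\,e^{-cM/2}\,\frac L\ell .
\end{equation}

\step5 We can now bound $N$ from above. The expected number of points with $A_j<\ell^2$ is $L/\ell$. By \eqref{old}, the older spikes having a regular point contribute at most $CL/\ell$.

For any remaining spike, \eqref{ray} shows that $|p-u_0|\ge\eta_0/2$ at some point of $\Omega_j$, if $\ell_0$ is large. Then \eqref{loc} with $r=\ell$ gives $d_j(\ell)\ge\eta_0/4$, an event of probability at most $C\ell^{-2}$. With $r=L$, it gives $A_j\le CL$. These spikes thus contribute at most $C\lambda L\ell^{-2}$. This proves the upper bound in \eqref{b3}.

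\step6 It remains to prove the lower bounds. By \eqref{gam}--\eqref{gup}, the points of a period which are not regular have expected measure at most $CL\ell^{-2}$. In view of \eqref{old}, we can fix $M$ and $\ell_0$ so large that the set $\mathcal J\doteq\{j\,;\ A_j<M\ell^2\}$ satisfies
\begin{equation}\label{cover}
\E\sum_{j\in\mathcal J}w_j\ge\frac L2,\qquad \E[\#\mathcal J]\le\frac{ML}\ell .
\end{equation}
By \eqref{wj},
\[
\E\sum_{j\in\mathcal J}w_j^2\le C\lambda\int_0^{M\ell^2}\bigl(A+A^2\ell^{-2}\bigr)\,dA\le CL\ell .
\]
The Cauchy--Schwarz inequality now gives $(L/2)^2\le CL\ell\,\E[N]$. This is the lower bound in \eqref{b3}.

Put $\tilde w_j\doteq(w_j-4v\tau^*)^+$. For $\ell_0$ large, \eqref{cover} and H\"older's inequality yield
\begin{equation}\label{wt}
\E\sum_{j\in\mathcal J}\tilde w_j\ge\frac L4,\qquad \E\sum_{j\in\mathcal J}\tilde w_j^3\ge cL\ell^2 .
\end{equation}
On $\Omega_j$, \eqref{ray} implies $BA_j|u-u_0|\ge|x-X_j-A_jf'(u_0)|-2v\tau^*$. Hence
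\[
\int_{\Omega_j}(u-u_0)^2\,dx\ \ge\ c\,\tilde w_j^3/A_j^2.
\]
Together with \eqref{wt} and \eqref{gam}, this gives $\gamma\ge c\ell^{-2}$, the lower bound in \eqref{b2}.

Finally, suppose that $\tilde w_j>0$, so that $A_j>\tau^*$. On $\Omega_j$ consider the foot of the backward characteristic,
\[
y(x)=x-(A_j-\tau^*)f'(u(0,x)).
\]
It is a maximizer in the Hopf--Lax formula, and so is nondecreasing in $x$. Its values lie in an interval of length $2v\tau^*$. Since $y'\ge1-BA_j(u_x)^-$ a.e., we obtain
\[
\int_{\Omega_j}(u_x)^-\,dx\ \ge\ \frac{\tilde w_j}{BA_j}.
\]
Summing over $\mathcal J$ and using \eqref{wt}, we conclude that $\E[\TV]\ge cL\ell^{-2}$. This is the lower bound in \eqref{b1}.
\qed

\section{Concluding remarks}\label{s:6}

The quadratic assumption is needed neither for existence nor for ergodicity. The following points are not settled here.
\begin{itemize}
\item As in \cite{BK}, uniqueness is obtained within a structural class, since weak solutions of \eqref{eq} are not unique. When {\bf (A2)} fails, our solution is selected by the envelope rule. This rule allows a covered sheet to reappear, and we do not claim that it agrees with tracking when both apply. Proposition~\ref{p:no} shows that a loss of regularity cannot be avoided in general. It leaves room for a tracking rule which admits extra shocks inside the spikes.
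\item The bounds \eqref{b1}--\eqref{b2} are sharp throughout the stated range, which includes $\lambda$ proportional to $L$ with a small constant. The two sides of \eqref{b3} match only for $\lambda\le CL^{1/4}$. The loss comes from old spikes at densities far from $u_0$.
\item For large $L$, Lemma~\ref{l:regen} holds with $T$ of order $L^2$. The convergence rate in Theorem~\ref{t:erg} is then exponentially small in $\lambda L^2$. We do not know whether the mixing time is polynomial in $L$.
\end{itemize}

\end{document}
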